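\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\begin{document}

\title[On $\ell$-open $C^*$-algebras]{A short proof of the characterization of $\ell$-open $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, direct proof of the characterization of $\ell$-open $C^*$-algebras due to Oyetunbi and Tikuisis. One application of the definition produces a formula that turns perturbations of a $^*$-homomorphism into $^*$-homomorphisms. Uniform openness, local path-connectedness and homotopy lifting all follow by substituting into this formula. We also shorten the proof of their characterization of separable $\ell$-closed $C^*$-algebras.
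\end{abstract}

\maketitle

\section{Introduction}

The problem of lifting a $^*$-homomorphism through a quotient map lies behind both noncommutative shape theory \cite{Bla85} and the theory of stable relations \cite{Lor97}. Blackadar \cite{Bla16} calls a $C^*$-algebra $A$ \emph{$\ell$-open} if the liftable maps always form an open subset of $\Hom(A,B/I)$, and \emph{$\ell$-closed} if they always form a closed subset. For commutative $A$ and the Calkin algebra, the question of closedness goes back to Brown, Douglas and Fillmore \cite{BDF}; see \cite{ES} for later progress.

Blackadar showed that if $A$ is semiprojective, then close maps have close lifts, close maps are homotopic, and homotopies lift \cite[Theorem 4.1, Corollary 4.2, Theorem 5.1]{Bla16}. Oyetunbi and Tikuisis \cite[Theorems 1.1 and 3.8]{OT} found that these properties characterize $\ell$-openness. Our purpose is to give a simpler proof of their theorem.

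\begin{thm}[see Theorem~\ref{thm:main}]\label{thm:intro}
For any $C^*$-algebra $A$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $A$ is $\ell$-open.
\item[(ii)] The map $\Hom(A,B)\to\Hom(A,B/I)$ is open, for all $B$ and $I$.
\item[(ii$'$)] These maps are uniformly open.
\item[(iii)] $A$ has the homotopy lifting property, and all the spaces $\Hom(A,B)$ are locally path-connected.
\end{enumerate}
\end{thm}

The proof of (i)$\Rightarrow$(ii$'$) in \cite{OT} adapts Blackadar's argument by contradiction. A net of counterexamples is glued, by the Chinese remainder theorem, into a map to a quotient of a product. This map is lifted linearly and truncated along the tails of the net, and the truncations are shown to be $^*$-homomorphisms that converge to a liftable one. Two more lifting problems, over a cylinder and a mapping cylinder, then give (iii).

We solve a single lifting problem instead, by changing one coordinate of a map into a product. The problem carries no requirement that the lift be close to anything, so there is nothing to glue or truncate and no limit to take. Its solution is a formula $R_\gamma(x)$ which turns a $^*$-homomorphism $\gamma$ and a perturbation $x$ into a $^*$-homomorphism, and which returns $\gamma+x$ when $x$ is small and $\gamma+x$ is already a $^*$-homomorphism (Proposition~\ref{prop:formula}). Perturbations obey no algebraic relations, so they can be lifted and scaled freely. This gives (ii$'$) and (iii).

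The change of one coordinate also shows, straight from the definitions, that $\ell$-open algebras are $\ell$-closed (Corollary~\ref{cor:closed}). This was conjectured in \cite{Bla16} and first proved in \cite{OT}. In the last section, which is not needed for Theorem~\ref{thm:intro}, we treat the companion result \cite[Theorem 4.1]{OT}.

\begin{thm}[see Theorem~\ref{thm:closed}]
A separable $C^*$-algebra $A$ is $\ell$-closed exactly when the maps $\Hom(A,B)\to\Hom(A,B/I)$ are uniformly open onto their images.
\end{thm}

Several of the ideas have earlier sources. Products over all tolerances are used to obtain uniformity in \cite{Bla16,OT}. The subdivision of the interval in Theorem~\ref{thm:HLT} is from \cite{Bla16}, and the implication (iii)$\Rightarrow$(i) is proved as in \cite{OT}. The algebras $Q_\lambda$ below are defined by softened relations, in the manner of Exel \cite{Exel}. Hadwin, Kaonga and Mathes \cite{HKM} described semiprojectivity by means of noncommutative continuous functions, and $R$ is a function of this kind. Its topological model is the retraction onto an absolute neighbourhood retract from a neighbourhood in a convex set; see \cite[Section 4]{Bla12} for the commutative analogue of $\ell$-openness. To our knowledge, what is new is that $\ell$-openness alone yields such a formula.

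\section{Preliminaries}

Ideals are closed and two-sided, and $\pi_I\colon B\to B/I$ is the quotient map. As in \cite{OT}, $C^*$-algebras need not be unital or separable. For a function $f\colon A\to B$ and a nonempty finite set $\F\subseteq A$, put
\[
\|f\|_\F\coloneqq\max_{a\in\F}\|f(a)\|.
\]
The set $\Hom(A,B)$ of $^*$-homomorphisms has the point-norm topology, in which the basic neighbourhoods of $\gamma$ are the sets
\[
U_B(\gamma;\F,\epsilon)\coloneqq\{\varphi\in\Hom(A,B):\|\varphi-\gamma\|_\F<\epsilon\}.
\]
We call the pair $(\F,\epsilon)$, with $\epsilon>0$, a \emph{tolerance}. A map in $\Hom(A,B/I)$ is \emph{liftable} if it equals $\pi_I\gamma$ for some $\gamma\in\Hom(A,B)$.

\begin{defn}
Let $A$ be a $C^*$-algebra.
\begin{enumerate}
\item $A$ is \emph{$\ell$-open} (respectively \emph{$\ell$-closed}) if, for all $B$ and $I$, the liftable maps form an open (respectively closed) subset of $\Hom(A,B/I)$.
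\item The maps $\Hom(A,B)\to\Hom(A,B/I)$ are \emph{uniformly open} if for each tolerance $(\F,\epsilon)$ there is a tolerance $(\G,\delta)$ such that
\[
U_{B/I}(\pi_I\gamma;\G,\delta)\subseteq\pi_I\circ U_B(\gamma;\F,\epsilon)
\]
for all $B$, $I$ and $\gamma\in\Hom(A,B)$.
\item $A$ has the \emph{homotopy lifting property} if, for all $B$, $I$ and $\gamma\in\Hom(A,B)$, each path in $\Hom(A,B/I)$ starting at $\pi_I\gamma$ lifts to a path in $\Hom(A,B)$ starting at $\gamma$.
\end{enumerate}
\end{defn}

We use two standard facts. First, every element of a quotient $C^*$-algebra has a lift of the same norm. (If $b$ lifts $c\ne0$, take $b\,g(b^*b)$, where $g(t)=\min\{1,\|c\|t^{-1/2}\}$.) In particular, a product of surjective $^*$-homomorphisms is surjective.

Second, there is a universal $C^*$-algebra for any set of norm-bounded generators subject to $^*$-algebraic relations and non-strict norm inequalities \cite[Section 1]{Bla85}. We need two examples. Call a function $x\colon A\to B$ a \emph{perturbation} if $\|x(a)\|\le2\|a\|$ for all $a\in A$. It need not be linear or continuous. The difference of two $^*$-homomorphisms is a perturbation.
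\begin{itemize}
\item $P$ is the universal $C^*$-algebra generated by the ranges of a $^*$-homomorphism $\iota\colon A\to P$ and a perturbation $\xi\colon A\to P$. Thus, for each $\gamma\in\Hom(A,B)$ and each perturbation $x\colon A\to B$, there is a unique $^*$-homomorphism $e_{\gamma,x}\colon P\to B$ with $e_{\gamma,x}\iota=\gamma$ and $e_{\gamma,x}\xi=x$.
\item For a tolerance $\lambda=(\G,\delta)$, $Q_\lambda$ is the universal $C^*$-algebra generated by the ranges of two $^*$-homomorphisms $\alpha_\lambda,\beta_\lambda\colon A\to Q_\lambda$ with $\|\beta_\lambda-\alpha_\lambda\|_\G\le\delta$.
\end{itemize}

\section{Properties and characterization of $\ell$-open algebras}

We begin with the formula. The rest of the proof of Theorem~\ref{thm:intro} consists of substitutions into it.

\begin{prop}\label{prop:formula}
Let $A$ be $\ell$-open. There are a tolerance $(\G_0,\delta_0)$ and a rule assigning a $^*$-homomorphism $R_\gamma(x)\colon A\to B$ to each $C^*$-algebra $B$, each $\gamma\in\Hom(A,B)$ and each perturbation $x\colon A\to B$, with the following properties.
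\begin{enumerate}
\item[(a)] $h\circ R_\gamma(x)=R_{h\gamma}(hx)$ for every $^*$-homomorphism $h\colon B\to C$.
\item[(b)] $R_\gamma(\varphi-\gamma)=\varphi$ whenever $\varphi\in\Hom(A,B)$ and $\|\varphi-\gamma\|_{\G_0}\le\delta_0$. In particular, $R_\gamma(0)=\gamma$.
\item[(c)] For each tolerance $(\F,\epsilon)$ there is a tolerance $(\G,\delta)$, with $\G\supseteq\G_0$ and $\delta\le\delta_0$, such that for all $B$, $\gamma$, $x$ and $y$,
\[
\|x-y\|_\G<\delta\quad\Longrightarrow\quad\|R_\gamma(x)-R_\gamma(y)\|_\F<\epsilon.
\]
\end{enumerate}
\end{prop}

\begin{proof}
For each tolerance $\lambda$, the map $q_\lambda\coloneqq e_{\alpha_\lambda,\beta_\lambda-\alpha_\lambda}\colon P\to Q_\lambda$ is onto, since its range contains the generators. So the product map $\prod_\lambda P\to\prod_\lambda Q_\lambda$ is onto, and $\alpha\coloneqq(\alpha_\lambda)_\lambda$ lifts through it to $(\iota)_\lambda$. As $A$ is $\ell$-open, there is a tolerance $\mu=(\G_0,\delta_0)$ such that every $\theta\in\Hom(A,\prod_\lambda Q_\lambda)$ with $\|\theta-\alpha\|_{\G_0}\le\delta_0$ lifts.

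One such $\theta$ is obtained from $\alpha$ by changing its $\mu$-th coordinate to $\beta_\mu$. The $\mu$-th coordinate of a lift of this $\theta$ is a $^*$-homomorphism $\sigma\colon A\to P$ with $q_\mu\sigma=\beta_\mu$. Define
\[
R_\gamma(x)\coloneqq e_{\gamma,x}\circ\sigma.
\]

(a) The maps $he_{\gamma,x}$ and $e_{h\gamma,hx}$ agree on the generators of $P$.

(b) Let $h\colon Q_\mu\to B$ be the $^*$-homomorphism with $h\alpha_\mu=\gamma$ and $h\beta_\mu=\varphi$. Then $e_{\gamma,\varphi-\gamma}=hq_\mu$, so $R_\gamma(\varphi-\gamma)=hq_\mu\sigma=h\beta_\mu=\varphi$.

(c) Approximate each $\sigma(a)$, $a\in\F$, within $\epsilon/3$ by a $^*$-polynomial $p_a$ in the generators of $P$. Let $\G\supseteq\G_0$ be a finite set containing every $b$ for which $\xi(b)$ occurs in some $p_a$. Polynomials are Lipschitz on bounded sets, so
\[
\|e_{\gamma,x}(p_a)-e_{\gamma,y}(p_a)\|\le L\|x-y\|_\G\qquad(a\in\F),
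\]
with $L>0$ independent of $B$, $\gamma$, $x$ and $y$. Since $e_{\gamma,x}$ and $e_{\gamma,y}$ are contractive, $\delta=\min\{\delta_0,\epsilon/(3L)\}$ works.
\end{proof}

We keep $R$ and $(\G_0,\delta_0)$ fixed in the next three proofs. By (c), if $(x_t)$ is a pointwise continuous path of perturbations, then $t\mapsto R_\gamma(x_t)$ is a path in $\Hom(A,B)$.

\begin{thm}[{cf.\ \cite[Theorem 3.1]{OT}}]\label{thm:open}
If $A$ is $\ell$-open, then the maps $\Hom(A,B)\to\Hom(A,B/I)$ are uniformly open.
\end{thm}

\begin{proof}
Given $(\F,\epsilon)$, take $(\G,\delta)$ from (c). Let $\gamma\in\Hom(A,B)$ and $\varphi\in U_{B/I}(\pi_I\gamma;\G,\delta)$. For each $a\in A$, lift $\varphi(a)-\pi_I\gamma(a)$ to an element $x(a)\in B$ of the same norm. Then $x$ is a perturbation with $\|x\|_\G<\delta$, so $R_\gamma(x)\in U_B(\gamma;\F,\epsilon)$ by (c) with $y=0$. By (a) and (b),
\[
\pi_I\circ R_\gamma(x)=R_{\pi_I\gamma}(\varphi-\pi_I\gamma)=\varphi.\qedhere
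\]
\end{proof}

\begin{cor}[{cf.\ \cite[Corollary 3.2]{OT}}]\label{cor:path}
If $A$ is $\ell$-open, then $\Hom(A,B)$ is locally path-connected for every $B$.
\end{cor}

\begin{proof}
Given $(\F,\epsilon)$, take $(\G,\delta)$ from (c). If $\varphi\in U_B(\gamma;\G,\delta)$, then by (b) and (c) the path $t\mapsto R_\gamma(t(\varphi-\gamma))$ joins $\gamma$ to $\varphi$ inside $U_B(\gamma;\F,\epsilon)$. Hence path components of open sets are open.
\end{proof}

\begin{thm}[{cf.\ \cite[Theorem 3.4]{OT}}]\label{thm:HLT}
If $A$ is $\ell$-open, then $A$ has the homotopy lifting property.
\end{thm}

\begin{proof}
Let $(\varphi_t)_{t\in[0,1]}$ be a path in $\Hom(A,B/I)$ with $\varphi_0=\pi_I\gamma$. By cutting $[0,1]$ into finitely many short intervals and lifting over each in turn, we may assume that $\|\varphi_t-\varphi_0\|_{\G_0}\le\delta_0$ for all $t$. The $^*$-homomorphism $C_0((0,1],B)\to C_0((0,1],B/I)$ has dense range, so it is onto. For each $a\in A$, lift the function $t\mapsto\varphi_t(a)-\varphi_0(a)$ to a function $t\mapsto x_t(a)$ of the same norm. Then $(x_t)$ is a pointwise continuous path of perturbations with $x_0=0$. The path $t\mapsto R_\gamma(x_t)$ starts at $\gamma$, and $\pi_I\circ R_\gamma(x_t)=R_{\varphi_0}(\varphi_t-\varphi_0)=\varphi_t$ by (a) and (b).
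\end{proof}

\begin{thm}\label{thm:main}
Conditions \textup{(i)}, \textup{(ii)}, \textup{(ii$'$)} and \textup{(iii)} of Theorem~\ref{thm:intro} are equivalent for every $C^*$-algebra $A$.
\end{thm}

\begin{proof}
We have shown that (i) implies (ii$'$) and (iii). Clearly (ii$'$) implies (ii), and (ii) implies (i) because the liftable maps form the image of $\Hom(A,B)$. If (iii) holds, then the set of liftable maps is a union of path components of $\Hom(A,B/I)$, and these are open. So (iii) implies (i).
\end{proof}

\begin{rem}
The proof of Theorem~\ref{thm:open} needs only the existence of $\sigma$. Hence $A$ is $\ell$-open if and only if $\beta_\mu\colon A\to Q_\mu$ lifts through $q_\mu\colon P\to Q_\mu$ for some tolerance $\mu$.
\end{rem}

Blackadar's conjecture follows at once from (ii$'$). It also has the following proof, which uses none of the results above.

\begin{cor}[{\cite[Corollary 3.10]{OT}}]\label{cor:closed}
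Every $\ell$-open $C^*$-algebra is $\ell$-closed.
\end{cor}

\begin{proof}
Let $A$ be $\ell$-open, let $S\subseteq\Hom(A,B/I)$ be the set of liftable maps, and let $\varphi\in\overline S$. The map $\Psi\coloneqq(\psi)_{\psi\in S}\colon A\to\prod_S B/I$ lifts to $\prod_S B$, and therefore so does every map in some basic neighbourhood of $\Psi$, with tolerance $(\G,\delta)$ say. Choose $\psi\in S$ with $\|\varphi-\psi\|_\G<\delta$, and change the $\psi$-th coordinate of $\Psi$ to $\varphi$. The resulting map lifts, so $\varphi$ lifts.
\end{proof}

\section{Characterization of $\ell$-closed algebras}

Here too it is enough to solve one universal problem. The maps $\theta_m$ below and the Cauchy sequence argument for the converse come from \cite[Theorem 4.1]{OT}. Working in the full free product $A*A$ removes the sequence of counterexamples and the Chinese remainder theorem.

\begin{thm}\label{thm:closed}
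For a separable $C^*$-algebra $A$, the following conditions are equivalent.
\begin{enumerate}
\item $A$ is $\ell$-closed.
\item For each tolerance $(\F,\epsilon)$ there is a tolerance $(\G,\delta)$ such that, for all $B$, $I$ and $\varphi,\psi\in\Hom(A,B)$ with $\|\pi_I\varphi-\pi_I\psi\|_\G<\delta$, some $\eta\in U_B(\varphi;\F,\epsilon)$ satisfies $\pi_I\eta=\pi_I\psi$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix finite sets $\F_1\subseteq\F_2\subseteq\cdots$ with dense union in $A$.

(i)$\Rightarrow$(ii). Let $j_1,j_2\colon A\to A*A$ be the canonical maps. For $\lambda=(\F_n,1/n)$, let $r_n\colon A*A\to Q_\lambda$ be the surjection with $r_nj_1=\alpha_\lambda$ and $r_nj_2=\beta_\lambda$. Let $E$ be the $C^*$-algebra of convergent sequences in $A*A$, and let $K$ be the ideal of null sequences $(d_n)$ with $r_n(d_n)=0$ for all $n$. Define $\theta_m\colon A\to E$ to be $j_2$ in the first $m$ coordinates and $j_1$ in the others. For $m>k$ and $a\in\F_k$,
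\[
\|\pi_K\theta_m(a)-\pi_K\theta_k(a)\|=\max_{k<n\le m}\|r_n(j_2(a)-j_1(a))\|\le 1/k.
\]
So the liftable maps $\pi_K\theta_m$ converge in $\Hom(A,E/K)$, and by (i) their limit has a lift $(\sigma_n)_n\colon A\to E$. The $^*$-homomorphisms $(d_i)\mapsto r_n(d_n)$ and $(d_i)\mapsto\lim_i d_i$ factor through $E/K$. Applying them to this limit gives
\[
r_n\sigma_n=r_nj_2\quad\text{for all }n,\qquad\sigma_n\to j_1.
\]

Given $(\F,\epsilon)$, choose $n$ with $\|\sigma_n-j_1\|_\F<\epsilon$, and put $(\G,\delta)\coloneqq(\F_n,1/n)$. For $\varphi$ and $\psi$ as in (ii), let $h\colon A*A\to B$ be the $^*$-homomorphism with $hj_1=\varphi$ and $hj_2=\psi$. Then $\eta\coloneqq h\sigma_n$ lies in $U_B(\varphi;\F,\epsilon)$. Since $\pi_Ih$ factors through $r_n$, we also have $\pi_I\eta=\pi_Ihj_2=\pi_I\psi$.

(ii)$\Rightarrow$(i). Let $(\G_n,\delta_n)$ correspond to $(\F_n,2^{-n})$ in (ii). A point $\theta$ in the closure of the liftable maps is the limit of a sequence $(\pi_I\psi_n)$ with $\psi_n\in\Hom(A,B)$, because $\Hom(A,B/I)$ is metrizable. Passing to a subsequence, assume that $\|\pi_I\psi_n-\pi_I\psi_{n+1}\|_{\G_n}<\delta_n$ for all $n$. Starting from $\eta_1\coloneqq\psi_1$, use (ii) to choose $\eta_{n+1}\in U_B(\eta_n;\F_n,2^{-n})$ with $\pi_I\eta_{n+1}=\pi_I\psi_{n+1}$. The sequence $(\eta_n)$ is pointwise Cauchy, and its limit lifts $\theta$.
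\end{proof}

\begin{thebibliography}{99}

\bibitem{Bla85}
B.~Blackadar, \emph{Shape theory for $C^*$-algebras}, Math. Scand. \textbf{56} (1985), 249--275.

\bibitem{Bla12}
B.~Blackadar, \emph{Extending continuous functions}, arXiv:1207.6147.

\bibitem{Bla16}
B.~Blackadar, \emph{The homotopy lifting theorem for semiprojective $C^*$-algebras}, Math. Scand. \textbf{118} (2016), 291--302; arXiv:1207.1909.

\bibitem{BDF}
L.~G.~Brown, R.~G.~Douglas and P.~A.~Fillmore, \emph{Extensions of $C^*$-algebras and $K$-homology}, Ann. of Math. (2) \textbf{105} (1977), 265--324.

\bibitem{ES}
D.~Enders and T.~Shulman, \emph{Almost commuting matrices, cohomology, and dimension}, arXiv:1902.10451.

\bibitem{Exel}
R.~Exel, \emph{The soft torus and applications to almost commuting matrices}, Pacific J. Math. \textbf{160} (1993), 207--217.

\bibitem{HKM}
D.~Hadwin, L.~Kaonga and B.~Mathes, \emph{Noncommutative continuous functions}, J. Korean Math. Soc. \textbf{40} (2003), 789--830.

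\bibitem{Lor97}
T.~A.~Loring, \emph{Lifting solutions to perturbing problems in $C^*$-algebras}, Fields Institute Monographs 8, Amer. Math. Soc., 1997.

\bibitem{OT}
D.~Oyetunbi and A.~Tikuisis, \emph{On $\ell$-open and $\ell$-closed $C^*$-algebras}, arXiv:2310.15155.

\end{thebibliography}

\end{document}
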